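# A short proof of global existence for two-dimensional capillary water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ifrim and Tataru proved that small localized data for the two-dimensional capillary water wave equations give global solutions with sharp decay. We give a short proof with the same norms and all the same conclusions. It uses no cubic normal form, no wave packets and no asymptotic equation. No normal form symbol or resonant coefficient has to be computed.

## 1. The theorem

Call a function on $\mathbb R$ *holomorphic* if its spectrum lies in $(-\infty,0]$, and let $\mathbf P$ be the projection onto such functions. In holomorphic coordinates, deep capillary waves satisfy
$$
W_t+F(1+W_\alpha)=0,\qquad 
Q_t+FQ_\alpha+\mathbf P\Big[\frac{|Q_\alpha|^2}{J}-2\operatorname{Im}\frac{W_{\alpha\alpha}}{J^{1/2}(1+W_\alpha)}\Big]=0, \tag{1}
$$
where $J=|1+W_\alpha|^2$ and $F=\mathbf P[(Q_\alpha-\bar Q_\alpha)/J]$. Put $\dot{\mathcal H}^s=\dot H^s\times\dot H^{s-1/2}$, $S=\frac32t\partial_t+\alpha\partial_\alpha$, and
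$$
\|(W,Q)\|_{\mathcal{WH}}=\|(W,Q)\|_{\dot{\mathcal H}^{10}\cap\dot{\mathcal H}^\sigma}+\|((S-1)W,(S-\tfrac12)Q)\|_{\dot{\mathcal H}^{1}\cap\dot{\mathcal H}^\sigma}.
$$

**Theorem.** *Let $0<\sigma<\frac14$. There are $\epsilon_0,C>0$ such that holomorphic data with $\|(W,Q)(0)\|_{\mathcal{WH}}\le\epsilon\le\epsilon_0$ give a global solution of (1). For $t\ge0$ it satisfies*
$$
\|(W,Q)(t)\|_{\mathcal{WH}}\le C\epsilon\langle t\rangle^{C\epsilon^2}, \tag{2}
$$
$$
\sum_{j=0}^4\big(\||D|^{j+1/2}W\|_\infty+\||D|^jQ\|_\infty\big)\le C\epsilon\langle t\rangle^{-1/2}, \tag{3}
$$
$$
|W(t,\alpha)|\le C\epsilon\big(|\alpha|+\langle t\rangle^{2/3}\big)^{\sigma-1/2}. \tag{4}
$$
*If $W(0)\in L^2$, as is assumed throughout [IT], this is the unique solution given by the local theory.*

This is the main theorem, Theorem 4, of Ifrim and Tataru [IT], where $\sigma<\frac18$ is small. The statement there prints squares on the $\mathcal{WH}$ norms; we use the normalization of its proof.

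### Previous results

I know of two proofs of global existence for this problem.

- The proof in [IT] builds two different quasilinear modified energies from explicit normal form symbols. It needs further cubic normal forms at low frequency. It then derives an asymptotic ODE by testing against wave packets.
- The memoir of Ionescu and Pusateri [IP] uses four energy estimates and a space-time resonance analysis. It allows $\sigma$ slightly above $\frac12$, but requires three more derivatives on the scaling field.

Neither theorem contains the other. I do not treat the larger low-frequency class of [IP], or the separate lifespan results of [IT] for non-localized data.

### What is new

The proof is in Eulerian variables. Three arguments replace the long parts of the earlier proofs.

1. **Low frequencies by duality (Lemma 2).** The Hessian of the Hamiltonian is symmetric. The delicate estimate for low-frequency outputs is therefore the transpose of an easy estimate for low-frequency inputs.
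2. **One energy estimate (Lemma 3 and Proposition 4).** We paralinearize only the linearized equation, at low regularity, term by term in its Taylor series. A term of degree $k$ enlarges frequencies by at most a factor $k$. Telescoping then gives the same paradifferential equation for the solution itself, at high regularity.
3. **Sharp decay without asymptotics (Proposition 6).** Reversibility shows that the Fourier mass density converges weakly at some polynomial rate. Any such rate suffices, because the density is Hölder continuous with a slowly growing constant.

I also use several known ideas:

- normal forms [Sh], and their quasilinear versions [AD, HIT];
- the Taylor series and shape derivative of the Dirichlet–Neumann operator [CM, CS, La];
- Alinhac's good unknown and the paradifferential symmetrizer [AM, ABZ];
- Meyer's telescoping argument [Mey];
- dispersive inequalities of the kind used in [HN].

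The low-frequency null structure of the Eulerian equations, and its usefulness for $\sigma<\frac12$, are pointed out in [IP]. Frequency-localized mass identities are used for a different purpose in [IT2].

Besides textbook analysis, the proof relies only on the local theory (L) and the symbolic calculus (P) stated below.

## 2. Preliminaries

### The Eulerian equations

Let $H$ have symbol $-i\operatorname{sgn}\xi$, so that $|D|=H\partial_x$. Put $\Lambda=|D|^{3/2}$.

Let $y=\eta(t,x)$ be the surface, $\psi$ the trace of the velocity potential, and $G=G(\eta)$ the Dirichlet–Neumann operator, which is symmetric. The function $Z=\alpha+W$ is the boundary value of the normalized conformal map onto the fluid. With $\mathsf x=\operatorname{Re}Z$,
$$
\operatorname{Im}W=\eta\circ\mathsf x,\quad \operatorname{Re}Q=\psi\circ\mathsf x,\quad \operatorname{Re}W=H\operatorname{Im}W,\quad \operatorname{Im}Q=-H\operatorname{Re}Q. \tag{5}
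$$
This standard change of variables [HIT, IT] turns (1) into
$$
\eta_t=G\psi,\qquad \psi_t=c\,\eta_{xx}-\tfrac12\operatorname{Re}(fR), \tag{6}
$$
where
$$
f=\psi_x-iG\psi,\qquad R=V-iB=\frac f{1+i\eta_x},\qquad c=(1+\eta_x^2)^{-3/2}.
$$
Here $R$ is the trace of the complex velocity.

We identify a real pair $(h,q)$ with the complex function $|D|^{1/2}h+iq$. For $u=(\eta,\psi)$, system (6) then reads
$$
\Box u=N(u),\qquad \Box=\partial_t+i\Lambda .
$$
By scaling invariance, $\mathcal Su=(\frac32t\partial_t+x\partial_x-\frac12)u$ solves the linearized equation $\Box v=DN(u)v$.

**(L) Local theory** [ABZ, Theorem 1.1; PN]. *For $s\ge\frac72$, data in $H^{s+1/2}\times H^s$ give a unique maximal solution of (6), continuous in that space. It continues as long as its $H^4\times H^{7/2}$ norm is bounded. On bounded time intervals, solutions bounded in $H^{s+1/2}\times H^s$ depend Lipschitz continuously on their data in $H^{s-1}\times H^{s-3/2}$.*

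These references include a gravity term. It is of lower order and, as in [IT], may be omitted.

### Norms

Fix $\beta=\frac12\min(\sigma,\frac14-\sigma)$. Implicit constants may depend on $\sigma$. For $\lambda\in2^{\mathbb Z}$, let $g_\lambda=P_\lambda g$ be the usual Littlewood–Paley pieces. Define
$$
E^s=\dot H^{\sigma-1/2}\cap\dot H^{s-1/2},\qquad 
\|g\|_{\mathcal X}=\sup_\lambda\omega_\lambda\|g_\lambda\|_\infty,\quad \omega_\lambda=\lambda^{-\beta}+\lambda^{9/2+\beta}.
$$
The two quantities to be controlled are
$$
X=\|u\|_{\mathcal X},\qquad E=\|u\|_{E^{10}}+\|\mathcal Su\|_{E^1}.
$$
Bernstein's inequality gives $X\lesssim E$. We also use
$$
\|g\|_{\mathcal B^r}=\sum_\lambda\langle\lambda\rangle^r\|g_\lambda\|_\infty,\qquad 
\|g\|_{[r]}=\|g\|_{H^r}+\sum_{\lambda\le1}\|g_\lambda\|_2,\qquad
|g|_{\rm lo}=\sup_{\lambda\le1}\lambda^{\sigma-\beta-1/2}\|g_\lambda\|_2 .
$$
The last seminorm controls the low frequencies in $\dot H^{\sigma-1/2}$ with a margin $\beta$.

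### Power series

A function- or operator-valued quantity is $\mathcal O(X^j)$ if, for small $X$, it is a sum $\sum_{k\ge j}A_k(u)$ of homogeneous polynomials of degree $k$ with
$$
\|A_k(u)\|\le C(CX)^k .
$$
This property is stable under products and Neumann series. Removing the first term gains a factor $X$. Polarization gives the corresponding multilinear and difference bounds. The notation $\mathcal O(X)\|u\|$ means that the term of degree $k+1$ is bounded by $C(CX)^k\|u\|$, for $k\geq1$.

### Paradifferential calculus

We define $T_a$ with the cutoff $\chi(\xi_1,\xi_2)=\chi_0(\xi_1/\xi_2)\chi_1(\xi_2)$. Both factors are smooth and even. The function $\chi_0$ equals $1$ near $0$ and has small support. The function $\chi_1$ vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$.

**(P)** [Mé; ABZ, §3.1]. *A symbol of order $m$, bounded in $x$, gives an operator $T_a$ of order $m$ on Sobolev spaces. If $a,b$ have orders $m,m'$ and $n\in\{1,2\}$ bounded $x$-derivatives, then*
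$$
T_aT_b-T_{\sum_{j<n}(-i)^j\partial_\xi^ja\,\partial_x^jb}\qquad\text{and}\qquad T_a^*-T_{\sum_{j<n}(-i)^j\partial_\xi^j\partial_x^j\bar a}
$$
*have orders $m+m'-n$ and $m-n$. The bounds are linear in the seminorms of each symbol.*

We also need the elementary estimate
$$
\|a-T_a\|_{H^{-1}\to H^1}+\|a-T_a\|_{L^2\to H^2}\lesssim\|a\|_{W^{3,\infty}}. \tag{7}
$$
It follows by dyadic summation, since $a-T_a$ contains only interactions with $|\xi_2|\lesssim\langle\xi_1\rangle$.

### Bilinear multipliers

Write $g^+=g$ and $g^-=\bar g$. A bilinear multiplier $M(g,g')$ is a sum, over $\iota_1,\iota_2=\pm$, of operators with symbols $m(\xi_1,\xi_2)$ applied to $(g^{\iota_1},g'^{\iota_2})$.

Let $\lambda_0,\lambda_1,\lambda_2$ be the dyadic sizes of $\xi_0=\xi_1+\xi_2$, $\xi_1$, $\xi_2$. Let $\lambda_-$ and $\lambda_+$ be the least and greatest of them. We write $M\preceq\mathsf w$ if, on each dyadic block,
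$$
|\partial_\zeta^j\partial_\xi^km|\lesssim_{j,k}\mathsf w\,\lambda_-^{-j}\lambda_+^{-k}.
$$
Here the coordinates are the smallest frequency $\zeta$ and one other frequency $\xi$. Each block then has a kernel of $L^1$ norm $O(\mathsf w)$ that decays rapidly beyond the scale $1/\lambda_-$. It therefore obeys Hölder's inequality with constant $O(\mathsf w)$. In particular,
$$
M\preceq(\lambda_0/\lambda_+)^{1/2}\langle\lambda_1\rangle^r\langle\lambda_2\rangle^{r'}\quad\Longrightarrow\quad\|M(g,g')\|_2\lesssim\|g\|_{\mathcal B^{r+1}}\|g'\|_{[r']}. \tag{8}
$$
To see this, fix $\lambda_1$. The outputs with $\lambda_2\gg\lambda_1$ are almost orthogonal, and summing the remaining blocks costs $\log(2+\lambda_1)$.

Let $\Phi=|\xi_0|^{3/2}-\iota_1|\xi_1|^{3/2}-\iota_2|\xi_2|^{3/2}$, and let $M^\sharp$ have symbols $im/\Phi$. Then
$$
\Box M^\sharp(g,g')=-M(g,g')+M^\sharp(\Box g,g')+M^\sharp(g,\Box g'). \tag{9}
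$$
The three moduli $|\xi_j|$ have the form $a\le b\le a+b$, so $\pm\Phi=(a+b)^{3/2}\pm b^{3/2}\pm a^{3/2}$. If the sign of $b^{3/2}$ is plus, then $|\Phi|\approx b^{3/2}$. Otherwise $\frac12ab^{1/2}\le|\Phi|\lesssim ab^{1/2}$. The derivatives obey the matching bounds. Hence
$$
\Phi^{-1}\preceq\lambda_-^{-1}\lambda_+^{-1/2},\qquad\text{and}\qquad \Phi^{-1}\preceq\lambda_+^{-3/2}\ \text{ if }\iota_2=-,\ \lambda_1\ll\lambda_2. \tag{10}
$$

## 3. The nonlinearity

In this section $\eta,\psi\in H^\infty$ and $X$ is small.

### 3.1. The Dirichlet–Neumann operator

Put $z=x+i\eta$ and $\Delta\eta=(\eta(x)-\eta(y))/(x-y)$. Cauchy's formula gives
$$
iR(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)}{z(x)-z(y)}\,dy .
$$
Multiplying by $z_x$ yields $if=Hf+Kf$, where
$$
Kg=\frac1\pi\,\partial_x\!\int\log(1+i\Delta\eta)\,g(y)\,dy .
$$
Taking real parts, and writing $f_1=\psi_x-i|D|\psi$, we get
$$
G\psi=|D|\psi+\operatorname{Re}Kf,\qquad f=f_1-i\operatorname{Re}Kf. \tag{11}
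$$
The first two terms of the series $K=\sum_{k\geq1}K_k$ are $K_1=i\partial_x[\eta,H]$ and $K_2=-\frac12\partial_x[\eta,[\eta,|D|]]$.

**Lemma 1.**

(a) *$K=\mathcal O(X)$ as an operator $H^{-1}\to H^1$ and $\mathcal B^0\to\mathcal B^0\cap W^{3,\infty}$. Consequently $G-|D|=\mathcal O(X)$ from $L^2$ to $H^1$, and $f=\mathcal O(X)$ in $\mathcal B^0\cap W^{3,\infty}$.*

(b) *$V-\psi_x$, $B-|D|\psi$ and $c-1$ are $\mathcal O(X^2)$ in $W^{3,\infty}$. In $L^\infty$ the same holds for the weaker norm $\mathcal X'$, defined by replacing $\frac92$ by $3$ in $\omega_\lambda$.*

(c) *Along solutions, $\|c_t\|_{W^{1,\infty}}+\|B_t-|D|\eta_{xx}\|_\infty\lesssim X^2$.*

*Proof.* The symbol of $[\eta,H]g$ vanishes unless $|\xi_1|=|\xi_0|+|\xi_2|$. So $[\eta_\lambda,H]$ has input and output frequencies $\lesssim\lambda$. Both norms of $K_1$ are therefore bounded by $\sum\lambda\langle\lambda\rangle^3\|\eta_\lambda\|_\infty\lesssim X$.

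Next, $\|\eta\|_{\dot C^{1/2-\beta}}+\|\eta_x\|_{W^{4,\infty}}\lesssim X$. Hence
$$
|\partial_x^j\partial_y^l\Delta\eta|\lesssim X\langle x-y\rangle^{-1/2-\beta},\qquad j+l\le4. \tag{12}
$$
For $k\ge2$, these derivatives of $(\Delta\eta)^k$ are bounded by $(CX)^k\langle x-y\rangle^{-1-2\beta}$, which is integrable. Young's inequality gives the bounds on $K_k$.

Solving (11) by a Neumann series proves the rest of (a), and (b). The bound $K:\mathcal B^0\to\mathcal B^0$ needs only two derivatives in (12), and these are controlled by $\mathcal X'$.

The bound on $c_t$ follows from $\eta_t=-\operatorname{Im}f$. By Bernoulli's law, the time derivative of the velocity potential has trace $c\eta_{xx}-\frac12|R|^2$. Thus
$$
z_xR_t=(\partial_x-iG)\big(c\eta_{xx}-\tfrac12|R|^2\big)+i\eta_tR_x .
$$
Now use (11) and (a), together with $\|g_x\|_{\mathcal B^0}\lesssim\|g\|_{W^{2,\infty}}$. ∎

The quadratic part of $N=N_2+N_3+\cdots$ is the pair
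$$
N_2(u)=\big(\partial_x[\eta,H]|D|\psi,\ \tfrac12(|D|\psi)^2-\tfrac12\psi_x^2\big).
$$
In the first component $\eta$ has the largest frequency. In the second, the output does. Hence, as a symmetric bilinear multiplier in $u$,
$$
N_2\preceq\lambda_-\lambda_+^{1/2}\lambda_0^{1/2},\qquad\text{and so}\qquad \Theta:=N_2^\sharp\preceq\lambda_0^{1/2}. \tag{13}
$$

### 3.2. Low frequencies

Let a dot denote variation in the direction $v=(h,q)$. The variation of the velocity potential has trace $q-Bh$. Therefore $\dot f=(\partial_x-iG)(q-Bh)+i(Rh)_x$. The linearization of (6) is thus
$$
h_t+Vh_x=G(q-Bh)-V_xh,\qquad q_t+Vq_x=B(h_t+Vh_x)+(ch_x)_x. \tag{14}
$$
For a second pair $v'=(h',q')$, this gives
$$
\int(h_tq'-q_th')=\int(q'-Bh')\,G(q-Bh)+V(hq'_x+h'q_x)+BV_xhh'+ch_xh'_x .
$$
The right side is symmetric in $v$ and $v'$. Consequently **each operator $i|D|^{-1/2}DN_k(u)$ is symmetric** for the real $L^2$ inner product.

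**Lemma 2.** *If $v$ has frequency $\nu\lesssim1$, then*
$$
\|DN(u)v\|_{H^{1/2}}=\mathcal O(X)\,\nu^\beta\|v\|_2. \tag{15}
$$
*For general $v$, $\mu\le1$ and $0\le\gamma<\frac12$,*
$$
\|P_\mu DN(u)v\|_2=\mathcal O(X)\,\mu^{\gamma+\beta}\sup_\nu\nu^{-\gamma}\|v_\nu\|_2. \tag{16}
$$

*Proof.* Take $\|v\|_2=1$, so that $\|h\|_2\lesssim\nu^{-1/2}$. We have
$$
\dot Kf=i\partial_x[h,H]f+\frac i\pi\sum_{k\ge1}\partial_x\!\int\Delta h\,(-i\Delta\eta)^kf(y)\,dy .
$$
The first term has frequency $\lesssim\nu$ and $L^2$ norm $\lesssim\nu\|h\|_2\|f\|_{\mathcal B^0}$. For $j\le2$,
$$
\|(\partial_x^j\Delta h)(x,x-r)\|_{L^2_x}\lesssim\min(\nu,|r|^{-1})\|h\|_2,\qquad 
\int\min(\nu,|r|^{-1})\langle r\rangle^{-1/2-\beta}dr\lesssim\nu^{1/2+\beta}.
$$
By (12) and Minkowski's inequality, $\dot Kf=\mathcal O(X)\nu^\beta$ in $H^1$.

Now $\dot f=\dot f_1-i\operatorname{Re}(K\dot f+\dot Kf)$ and $\|\dot f_1\|_{H^1}\lesssim\nu$. So $\dot f-\dot f_1=\mathcal O(X)\nu^\beta$ in $H^1$. This proves (15), because
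$$
DN(u)v=\big(-\operatorname{Im}(\dot f-\dot f_1),\ ((c-1)h_x)_x-\operatorname{Re}(R\dot f)+VBh_x\big).
$$

By symmetry, the $L^2$ operator norms satisfy
$$
\|P_\mu DN_kP_\nu\|\approx(\mu/\nu)^{1/2}\|P_\nu DN_kP_\mu\|.
$$
For $\mu\le1$, use (15) directly when $\nu\le\mu$, and its transpose when $\nu>\mu$. This gives
$$
\|P_\mu DN(u)P_\nu\|=\mathcal O(X)\,\mu^\beta\min\big(1,(\mu/\nu)^{1/2}\big).
$$
Summing in $\nu$ proves (16). ∎

### 3.3. High frequencies

Put $p=q-T_Bh$ and define
$$
\mathcal P(u)v=\big(-T_Vh_x-|D|T_Bh,\ \ -T_Vq_x+T_B|D|p+\partial_xT_{c-1}h_x\big).
$$
As an operator on $v$, this has order $\frac32$. Its norm involves only the $L^\infty$ norms of $V$, $B$ and $c-1$. Let $\mathcal R(u)=DN(u)-\mathcal P(u)$.

**Lemma 3.** *We have*
$$
\|\mathcal R(u)v\|_{H^{1/2}}=\mathcal O(X)\|v\|_{H^{1/2}},\qquad \|N(u)-\mathcal P(u)u\|_{H^{19/2}}=\mathcal O(X)\|u\|_{H^{19/2}}.
$$
*The quadratic part of each expression is a bilinear multiplier $\preceq\lambda_-\langle\lambda_1\rangle$. For the second, it can be taken supported in $\lambda_1\lesssim\lambda_2$.*

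*Proof.* By (15), for the first bound we may assume that $v$ has frequencies $\ge1$. Then $\|v\|_{H^{1/2}}\approx\|h\|_{H^1}+\|q\|_{H^{1/2}}$. Set
$$
r=(G-|D|)(q-Bh)-|D|(B-T_B)h-V_xh .
$$
By (14),
$$
\mathcal Rv=\big(r-(V-T_V)h_x,\ \ Br+(B-T_B)|D|p-(V-T_V)q_x+\partial_x(c-1-T_{c-1})h_x\big).
$$
Lemma 1 and (7) bound both components in $H^1$.

For the second bound, let $u^1=P_{\le1}u$, and let $u^\lambda=u_\lambda$ for $\lambda>1$. Put $u^{\lambda,\tau}=\sum_{1\le\nu<\lambda}u^\nu+\tau u^\lambda$. Then
$$
N(u)-\mathcal P(u)u=\sum_{\lambda\ge1}\int_0^1\Big(\mathcal R(u^{\lambda,\tau})+\mathcal P(u^{\lambda,\tau})-\mathcal P(u)\Big)u^\lambda\,d\tau .
$$
We have $\|u-u^{\lambda,\tau}\|_{\mathcal X'}\lesssim\lambda^{-3/2}X$. By the first bound and Lemma 1(b), the part of degree $k+1$ of the integrand has $H^{1/2}$ norm at most $C(CX)^k\|u^\lambda\|_{H^{1/2}}$.

This part is built from $k+1$ functions of frequency $\lesssim\lambda$ by products, multipliers and superpositions of translates. The only exception is $\mathcal P(u)u^\lambda$, which has frequency $\lesssim\lambda$ anyway. Its spectrum therefore lies in $|\xi|\lesssim k\lambda$. Schur's test, applied to the matrix $(\nu/\lambda)^9\mathbf 1_{\nu\lesssim k\lambda}$, bounds the sum in $H^{19/2}$ by $Ck^9(CX)^k\|u\|_{H^{19/2}}$. The factor $k^9$ is absorbed into $C^k$.

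By (13) and the definition of $\mathcal P$, the quadratic part of $\mathcal R(u)v$ is $\preceq\lambda_-\lambda_+$. This suffices unless $\lambda_2\gg\langle\lambda_1\rangle$. In that region our formula reduces it to $(-\psi_{xx}h,0)$, which is $\preceq\lambda_1^2$.

Finally, choose a smooth homogeneous $\theta$ with $\theta(\xi_1,\xi_2)+\theta(\xi_2,\xi_1)=1$ and $\theta=1$ on $|\xi_1|\le|\xi_2|/2$. Multiplying the preceding symbol by $\theta$ represents the quadratic part of $N(u)-\mathcal P(u)u$. ∎

### 3.4. The normal form

Lemmas 2 and 3, with Euler's identity $DN_k(u)u=kN_k(u)$, give
$$
\begin{gathered}
\|DN(u)v\|_{[-1]}=\mathcal O(X)\|v\|_{H^{1/2}},\qquad |DN(u)v|_{\rm lo}=\mathcal O(X)\|v\|_{E^1},\\
\|N(u)\|_{[8]}+|N(u)|_{\rm lo}=\mathcal O(X)\|u\|_{E^{10}}.
\end{gathered} \tag{17}
$$
We also have
$$
\|N_2(u)\|_{\mathcal B^2}\lesssim X^2,\qquad\text{and}\qquad \|N(u)\|_{\mathcal B^2}\lesssim X^2\ \text{ if }XE\le1. \tag{18}
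$$
At high frequency this follows from Lemma 1. For $\nu\le1$, (13) gives $\|P_\nu N_2\|_\infty\lesssim\nu^{1/2}X^2$. Lemma 1, (17) and Bernstein's inequality give
$$
\|P_\nu N_{\ge3}\|_\infty\lesssim\min(X^3,\nu^{1/2}X^2E)\le\nu^{1/4}X^2 .
$$

Assume from now on that $XE\le1$, and put $\tilde u=u+\Theta(u,u)$. By (9), and because $\Theta$ is homogeneous of degree $\frac12$,
$$
\Box\tilde u=\tilde N(u):=N_{\ge3}(u)+2\Theta(u,N(u)),
$$
$$
\mathcal S\tilde u=\mathcal Su+2\Theta(u,\mathcal Su),\qquad \Box\mathcal S\tilde u=D\tilde N(u)\mathcal Su .
$$
Here $D\tilde N(u)v=DN_{\ge3}(u)v+2\Theta(N(u),v)+2\Theta(u,DN(u)v)$.

Summing blocks in (13) gives
$$
\|\Theta(g,g')\|_2\lesssim\|g\|_{\mathcal B^{3/2}}\|g'\|_{[1/2]},\qquad 
\|P_\nu\Theta(g,g')\|_2\lesssim\nu^{1/2}\langle\nu\rangle\|g\|_{\mathcal B^1}\|g'\|_{[-1]},
$$
$$
\|P_\nu\Theta(u,u)\|_{r}\lesssim\nu^{1/2}X\sum_{\lambda\gtrsim\nu}\|u_\lambda\|_r\qquad(r=2,\infty).
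$$
Also $\|u_\lambda\|_\infty\lesssim\lambda^{-27/4}(XE)^{1/2}$ for $\lambda\ge1$. Together with (17) and (18), these bounds yield
$$
\begin{gathered}
\|\tilde u-u\|_{H^9}+\|\mathcal S(\tilde u-u)\|_2+|\tilde u-u|_{\rm lo}+|\mathcal S(\tilde u-u)|_{\rm lo}\lesssim XE,\\
\|\tilde u-u\|_{\mathcal X}\lesssim X(XE)^{1/2},
\end{gathered} \tag{19}
$$
$$
\|\Box\tilde u\|_2+|\Box\tilde u|_{\rm lo}+|\Box\mathcal S\tilde u|_{\rm lo}\lesssim X^2E. \tag{20}
$$
For the cubic part $\mathcal C(u)=N_3(u)+2\Theta(u,N_2(u))$ of $\tilde N$, they yield
$$
\|\tilde N(u)-\mathcal C(u)\|_{H^{-2}}\lesssim X^3E,\qquad \|D\mathcal C(u)v\|_{H^{-2}}\lesssim\|u\|_{\mathcal X}^2\|v\|_{[1/2]}. \tag{21}
$$
The last estimate needs no assumption on the size of $u$.

## 4. The energy estimate

Until the end of §6, take $\hat u(0)\in C_c^\infty(\mathbb R\setminus0)$ with $E(0)\lesssim\epsilon$.

By (L), the solution lies in $H^\infty$. Applying the Lipschitz bound in (L) to rescaled solutions shows that the pair $\mathcal Su$ is locally bounded in $H^\infty$. While $X$ is small, Duhamel's formula and (16), with $\gamma=0,\beta,2\beta,\dots$, show that $E(t)$ is finite and continuous. This justifies the computations below.

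We make the bootstrap assumptions
$$
X(t)\le C_0\epsilon\langle t\rangle^{-1/2},\qquad E(t)\le\langle t\rangle^{1/2}. \tag{22}
$$
Here $C_0$ is large and $C_0\epsilon$ is small. Implicit constants do not depend on $C_0$.

**Proposition 4.** *Under (22), $E(t)\lesssim\epsilon\langle t\rangle^{CC_0^2\epsilon^2}$.*

*Proof.* Let $(v,s)$ be either $(u,10)$ or $(\mathcal Su,1)$. Call an expression *admissible* if it has the form
$$
M(u,v)+O_{L^2}(X^2E),\qquad M\preceq\lambda_-\langle\lambda_1\rangle\lambda_0^{1/2}\lambda_2^{s-1}.
$$
By (8), admissible terms are $O_{L^2}(XE)$. Lemma 3 says that $\Box v=\mathcal Pv+(r_1,r_2)$, with $|D|^sr_1$ and $|D|^{s-1/2}r_2$ admissible.

*Step 1: symmetrization.* Define the operators
$$
\{a,r,k\}=|D|^r+T_\ell,\qquad \ell=c^a|\xi|^r\Big(1+k\frac{c_x}{ic\,\xi}\Big)-|\xi|^r .
$$
By (P),
$$
\{a,r,k\}\{a',r',k'\}\equiv\{a+a',\,r+r',\,k+k'+ra'\},\qquad \{a,r,k\}^*\equiv\{a,r,ra-k\}.
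$$
The errors are two orders lower, have norm $O(X^2)$, and involve only frequencies $\gtrsim1$. Put $a=(s-1)/3$ and
$$
A_0=\{1,2,1\},\quad A_1=\{a+\tfrac12,\,s,\,\tfrac38+\tfrac32a\},\quad A_2=\{a,\,s-\tfrac12,\,0\},\quad \Gamma=\{\tfrac12,\tfrac32,\tfrac38\}.
$$
The two rules give
$$
A_1|D|\equiv\Gamma A_2,\qquad A_2A_0\equiv\Gamma A_1,\qquad \Gamma^*\equiv\Gamma .
$$
Note that $A_0=-\partial_x^2-\partial_xT_{c-1}\partial_x$. With $D_t=\partial_t+T_V\partial_x$, the equation for $v$ becomes
$$
D_th=|D|p+r_1,\qquad D_tp=-A_0h+r_2-T_Br_1-T_{B_t}h-[T_V\partial_x,T_B]h .
$$
Set
$$
w=A_1h+iA_2p=|D|^{s-1/2}v+O_{L^2}(XE).
$$
By (P) and Lemma 1, up to $O_{L^2}(X^2E)$ the expression $D_tw+i\Gamma w$ equals
$$
|D|^sr_1+i|D|^{s-1/2}\big(r_2-T_{|D|\eta_{xx}}h\big)+[T_{\psi_x}\partial_x,|D|^s]h+i[T_{\psi_x}\partial_x,|D|^{s-1/2}]q .
$$
This is admissible. Indeed, the term containing $\eta_{xx}$ is $\preceq\lambda_1^{5/2}\lambda_2^{s-1}$, and the commutators are $\preceq\lambda_1^2\lambda_2^{s-1/2}$, all with $\lambda_1\ll\lambda_2$.

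The self-adjoint part of $T_V\partial_x$ has order zero, with norm $\lesssim\|V\|_{W^{1,\infty}}$. As a bilinear operator in $(V,w)$, its symbol is
$$
\tfrac i2\big(\xi_2\chi(\xi_1,\xi_2)-\xi_0\chi(\xi_1,\xi_0)\big)\preceq\lambda_1 .
$$
So its action on $w$ is admissible too. Let $A$ be the skew-adjoint part of $-T_V\partial_x-i\Gamma$. We have shown that
$$
(\partial_t-A)w=M(u,v)+O_{L^2}(X^2E),
$$
with an admissible right side. Write $A=-i\Lambda+A'$. Then $A'$ is the paradifferential operator with symbol $-iV\xi-i(\sqrt c-1)|\xi|^{3/2}$, plus an operator of order $\frac12$ and norm $O(X)$.

*Step 2: removing $M$.* Split
$$
M(u,v)=M_1(u,|D|^{s-1/2}v)+M_2(u,v),
$$
where the first term is the $\iota_2=+$ part of $M$, multiplied by $\chi$. In that term we may replace $|D|^{s-1/2}v$ by $w$, at the cost $O_{L^2}(X^2E)$.

By (10), $M_1^\sharp\preceq\langle\lambda_1\rangle\lambda_2^{-1/2}$. Thus $M_1^\sharp(u,\cdot)=T_b$, where $b$ has order $-\frac12$, one bounded $x$-derivative, and seminorms $O(X)$. By (P),
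$$
\|[T_b,A']\|_{L^2\to L^2}\lesssim X^2 .
$$

On the support of $M_2$, either $\lambda_+\lesssim\langle\lambda_1\rangle$ or the second bound in (10) applies. In both cases
$$
M_2^\sharp\preceq(\lambda_0/\lambda_+)^{1/2}\langle\lambda_1\rangle^2\langle\lambda_+\rangle^{-1}\langle\lambda_2\rangle^{s-1}.
$$
So (8), (17) and (18) give
$$
\|M_2^\sharp(u,v)\|_{H^{3/2}}\lesssim XE,\qquad 
\|M_1^\sharp(N,w)\|_2+\|M_2^\sharp(N,v)\|_2+\|M_2^\sharp(u,\Box v)\|_2\lesssim X^2E .
$$
Put $\tilde w=w+T_bw+M_2^\sharp(u,v)$. Using (9) and $\Box w=A'w+O_{L^2}(XE)$, we obtain
$$
(\partial_t-A)\tilde w=[T_b,A']w+O_{L^2}(X^2E)=O_{L^2}(X^2E).
$$
Also $\tilde w=|D|^{s-1/2}v+O_{L^2}(XE)$.

*Step 3: Gronwall.* Let $\mathcal E$ be the sum of the two quantities $\|\tilde w\|_2^2$ and of $\|P_{\le1}(\tilde u,\mathcal S\tilde u)\|^2_{\dot H^{\sigma-1/2}}$. By (19), $\mathcal E\approx E^2$. By Step 2, skew-adjointness and (20), $\mathcal E'\lesssim X^2\mathcal E$. Gronwall's inequality finishes the proof. ∎

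## 5. Decay

Let $\delta=\delta(\sigma)>0$ be a small constant, fixed below. Take $\epsilon$ so small that Proposition 4 gives $E\lesssim\epsilon\langle t\rangle^\delta$. Put
$$
L=x\partial_x-\tfrac32it\Lambda=e^{-it\Lambda}x\partial_xe^{it\Lambda}=\mathcal S+\tfrac12-\tfrac32t\Box .
$$
By (19) and (20),
$$
\|\tilde u\|_{E^{19/2}}+\|L\tilde u\|_{E^{1/2}}\lesssim\epsilon\langle t\rangle^\delta. \tag{23}
$$

### 5.1. A linear estimate

For a function $g$, define
$$
b_\lambda(g)=\|g_\lambda\|_2+\|Lg_\lambda\|_2,\qquad d_\lambda(g)=\big(\|g_\lambda\|_2\,b_\lambda(g)\big)^{1/2}.
$$
The commutator $[L,P_\lambda]$ is a bounded multiplier at frequency $\lambda$, so dyadic bounds on $g$ and $Lg$ control $b_\lambda$.

**Lemma 5.** *For $t\ge0$,*
$$
|g_\lambda(x)|\lesssim\frac{\lambda^{1/2}d_\lambda}{(1+\lambda|x|+\lambda^{3/2}t)^{1/2}},\qquad \|\hat g_\lambda\|_\infty\lesssim\lambda^{-1/2}d_\lambda, \tag{24}
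$$
$$
\|g_\lambda\|_\infty\lesssim t^{-1/2}\lambda^{1/4}\|\hat g_\lambda\|_\infty+t^{-2/3}\lambda^{-1/2}b_\lambda. \tag{25}
$$

*Proof.* Rescale to $\lambda=1$ and write $g_1=e^{-it\Lambda}\phi$. Then $\|\langle x\rangle\phi\|_2\lesssim b_1$, so $\|\phi\|_1+\||x|^{1/2}\phi\|_2\lesssim d_1$. This proves the bound on $\hat g_1$.

The frequency-localized kernel of $e^{-it\Lambda}$ is bounded in $L^2$. It is $O(\langle t\rangle^{-1/2})$ everywhere, and $O(|x|^{-1})$ for $|x|\gg\langle t\rangle$. The uniform bound gives (24) for $|x|\lesssim\langle t\rangle$. For larger $|x|$, split $\phi(y)$ at $|y|=|x|/2$. Use the $L^1$ bound on the inner part and the weighted $L^2$ bound on the outer part.

For (25), the phase $x\xi-t|\xi|^{3/2}$ has second derivative of size $t$. Its first derivative is at most $t^{2/3}$ in modulus on at most two intervals, of length $O(t^{-1/3})$. On these, van der Corput's lemma gives the bound $t^{-1/2}(\|\hat\phi\|_\infty+t^{-1/6}\|\hat\phi'\|_2)$. Elsewhere one integration by parts gives $t^{-2/3}\|\hat\phi\|_{H^1}$. ∎

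Put $\ell=\lambda+\lambda^{-1}$. By (23), $d_\lambda(\tilde u)\lesssim\epsilon t^\delta\min(\lambda^{1/2-\sigma},\lambda^{-9/2})$ for $t\ge1$. Since $2\beta\le\frac14-\sigma$, (24) gives
$$
\omega_\lambda\big(t^{1/2}\|\tilde u_\lambda\|_\infty+\lambda^{1/4}\|\widehat{\tilde u_\lambda}\|_\infty\big)\lesssim\epsilon\,t^\delta\ell^{-\beta}. \tag{26}
$$
It remains to remove the factor $t^\delta$.

### 5.2. The Fourier mass density

Let $n(t,\xi)=|\widehat{\tilde u}(t,\xi)|^2$.

**Proposition 6.** *There is an absolute constant $\kappa>0$ such that, for $t\ge1$ and real $\varphi\in C_c^\infty(\mathbb R)$,*
$$
\Big|\frac d{dt}\int\varphi\,n\,d\xi\Big|\lesssim\epsilon^2t^{2\delta-1-\kappa}\int\langle y\rangle|\hat\varphi(y)|\,dy .
$$

*Proof.* Normalize the last integral to be $1$. The derivative is a constant multiple of $\operatorname{Re}\langle\tilde N(u),\varphi(D)\tilde u\rangle$.

Let $Y\ge2$ be dyadic, and put $U=\sum_{1/Y\le\lambda\le Y}\tilde u_\lambda$. By (19),
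$$
\|U\|_{\mathcal X}\lesssim X,\qquad \|u-U\|_{[2]}+\|\tilde u-U\|_{[2]}\lesssim(Y^{-1/4}+X)E .
$$
By (21), up to an error $O((Y^{-1/4}+X)X^2E^2)$ it suffices to estimate
$$
I=\operatorname{Re}\langle\mathcal C(U),\varphi(D)U\rangle .
$$

*Step 1: kernels.* We claim that
$$
I=\operatorname{Re}\sum_{\iota\in\{\pm\}^4}\int_{\mathbb R}\int_{\mathbb R^4}k_\iota(y)\prod_{j=1}^4U^{\iota_j}(x+y_j)\,dy\,dx,\qquad \int\langle y\rangle^{1/4}|k_\iota|\,dy\lesssim Y^C, \tag{27}
$$
where the symbols $m_\iota(\xi)=\int k_\iota(y)e^{iy\cdot\xi}dy$ have two properties:

- they are purely imaginary;
- they vanish when $|\xi_1+\dots+\xi_4|\ge1/(8Y)$.

Use (11), the formulas for $K_1$ and $K_2$, and the identities $H\partial_x=|D|$ and $H|D|=-\partial_x$. They show that $N_3$ is built from $\eta$ and $\psi$ by products and the multipliers $\partial_x$, $|D|$, $|D|^{1/2}$. On frequencies $\lesssim Y$, these multipliers have kernels satisfying the moment bound in (27). So does $|D|^{-1/2}$ on the spectrum of $U$.

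For $\Theta(U,N_2(U))$, sum over blocks with output frequency $\mu$ and intermediate frequency $\nu$. By (13), each block has moment $\lesssim Y^C(\mu\nu)^{1/2}(\mu\nu)^{-1/4}$. This is summable over $\mu,\nu\lesssim Y$. Thus (27) holds.

System (6) is invariant under $(\eta,\psi)(t,x)\mapsto(\eta,-\psi)(-t,-x)$. With $U^*(x)=\overline{U(-x)}$, this says $N(U^*)=-N(U)^*$. Since $\Theta$ is obtained from $N_2$ by multiplying by $i/\Phi$, it follows that $\mathcal C(U^*)=-\mathcal C(U)^*$. We may therefore replace each kernel $k(y)$ of $\mathcal C$ by $\frac12(k(y)-\overline{k(-y)})$, whose symbol is imaginary. Since $\varphi$ is real, this gives the first property.

The integral in (27) is unchanged if all the $y_j$ are shifted by the same amount. Averaging over such shifts multiplies $m_\iota$ by $\theta(Y\sum\xi_j)$, for any real bump function $\theta$ with $\theta(0)=1$. This gives the second property.

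*Step 2: translations act as phases.* Write $\Lambda(\xi)=|\xi|^{3/2}$ and $U=e^{-it\Lambda}\phi$. By (23), $\|\hat\phi\|_{H^1}\lesssim Y\epsilon t^\delta$. Since $\Lambda'$ is Hölder continuous of order $\frac12$,
$$
|t\Lambda(\xi-\tau/t)-t\Lambda(\xi)+\tau\Lambda'(\xi)|\lesssim|\tau|^{3/2}t^{-1/2}.
$$
Plancherel's theorem then gives
$$
\|e^{i\tau x/t}U-e^{i\tau\Lambda'(D)}U\|_2\lesssim Y\epsilon t^{\delta-1/2}\langle\tau\rangle^{3/2}.
$$
By Fourier inversion in $\tau$,
$$
\|g(x/t)U-g(\Lambda'(D))U\|_2\lesssim Y\epsilon t^{\delta-1/2}\|g\|_{H^3}.
$$
Let $\zeta(z)=\frac49z|z|$ be the inverse of $\Lambda'$. Choose a cutoff $\vartheta(z)$ that equals $1$ where $1/(2Y)\le|\zeta|\le2Y$ and is supported where $1/(4Y)\le|\zeta|\le4Y$. Take $g=\vartheta e^{iy\zeta}$. Then $g(\Lambda'(D))U=U(\cdot+y)$ and $\|g\|_{H^3}\lesssim Y^C\langle y\rangle^3$. Interpolating with the trivial bound, we get
$$
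\|U(x+y)-\vartheta(x/t)e^{iy\zeta(x/t)}U(x)\|_{L^2_x}\lesssim Y^C\epsilon t^{\delta-1/24}\langle y\rangle^{1/4}. \tag{28}
$$

*Step 3: cancellation.* Insert (28) into each factor of (27). In each error term, bound two factors in $L^2$ and two in $L^\infty$. The main term is
$$
\operatorname{Re}\sum_\iota\int m_\iota(\iota_1\zeta,\dots,\iota_4\zeta)\,\vartheta^4\prod_jU^{\iota_j}(x)\,dx,
$$
with $\zeta$ and $\vartheta$ evaluated at $x/t$. If $\sum\iota_j\ne0$, the symbol vanishes on the support of $\vartheta$. If $\sum\iota_j=0$, the product is $|U|^4$ and the symbol is imaginary. So the main term is zero.

The total error is
$$
\lesssim\epsilon^2t^{2\delta-1}\big(Y^{-1/4}+t^{-1/2}+Y^Ct^{-1/24}\big).
$$
Take $Y$ comparable to a small power of $t$. ∎

### 5.3. Closing the bootstrap

Fix $\lambda$ and put $t_\lambda=\ell^{\beta/\delta}$. For $1\le t\le t_\lambda$, the right side of (26) is at most $\epsilon$.

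Now let $t_\lambda\le t\le t'\le2t$. By (23), on $|\xi|\approx\lambda$ the functions $n(t,\cdot)$ and $n(t',\cdot)$ are Hölder continuous of order $\frac12$, with constant $\lesssim\epsilon^2\ell^Ct^{2\delta}$. Compare them with their mollifications at scale $r/(10\ell)$, where $r\le1$. Applying Proposition 6 to the mollifications gives
$$
|n(t',\xi)-n(t,\xi)|\lesssim\epsilon^2\ell^Ct^{2\delta}\big(r^{1/2}+r^{-2}t^{-\kappa}\big).
$$
Take $r=t^{-2\kappa/5}$ and use $\ell\le t^{\delta/\beta}$. If $\delta$ is small enough, then
$$
\omega_\lambda^2\lambda^{1/2}|n(t',\xi)-n(t,\xi)|\lesssim\epsilon^2t^{-\kappa/10}.
$$
Sum over dyadic times, starting from $t_\lambda$. This gives $\omega_\lambda\lambda^{1/4}\|\widehat{\tilde u_\lambda}\|_\infty\lesssim\epsilon$ for all $t\ge t_\lambda$. Then (25) gives
$$
\omega_\lambda t^{1/2}\|\tilde u_\lambda\|_\infty\lesssim\epsilon+\epsilon\,\ell^Ct^{\delta-1/6}\lesssim\epsilon .
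$$
Use (19) to return to $u$, and use $X\lesssim E$ for $t\le1$. We obtain $X\lesssim\epsilon\langle t\rangle^{-1/2}$, with a constant independent of $C_0$.

Choose $C_0$ large and then $\epsilon_0$ small. Both assumptions in (22) improve. Since $\|\eta_t\|_2\lesssim E$, the norm $\|\eta\|_2$ stays finite on bounded intervals. By (L), the solution is global, and
$$
X\lesssim\epsilon\langle t\rangle^{-1/2},\qquad E\lesssim\epsilon\langle t\rangle^{C\epsilon^2}. \tag{29}
$$

### 5.4. The surface elevation

Put $\rho(x)=|x|+\langle t\rangle^{2/3}$. We claim that
$$
|\eta|+|H\eta|+|\eta_x|\lesssim\epsilon\rho^{\sigma-1/2}. \tag{30}
$$
Suppose that $g=(h,q)$ satisfies
$$
d_\lambda(g)\le a\lambda^{1/2-\tau}\langle\lambda\rangle^{-2}\qquad\text{for some }0<\tau<\tfrac12. \tag{31}
$$
Since $1+\lambda\rho\lesssim\langle\lambda\rangle(1+\lambda|x|+\lambda^{3/2}t)$, (24) gives
$$
|h|+|Hh|+|h_x|\lesssim a\sum_\lambda\lambda^{1/2-\tau}(1+\lambda\rho)^{-1/2}\lesssim a\rho^{\tau-1/2}.
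$$
We split $u$ into three pieces and check (31) for each.

- For $g=e^{-it\Lambda}u(0)$, it holds with $\tau=\sigma$ and $a\lesssim\epsilon$.
- For $g=\tilde u-e^{-it\Lambda}u(0)$, Duhamel's formula, (19) and (20) give $|g|_{\rm lo}+|\mathcal Sg|_{\rm lo}+t|\Box g|_{\rm lo}\lesssim\epsilon\langle t\rangle^\delta$. With (23) at high frequency, (31) holds with $\tau=\sigma-\beta$ and $a\lesssim\epsilon\langle t\rangle^\delta$.
- For $g=u-\tilde u$, (17), (19) and (20) give $|g|_{\rm lo}+\|g\|_{H^9}\lesssim XE$ and $|Lg|_{\rm lo}+\|Lg\|_2\lesssim\langle t\rangle XE$. So (31) holds with $\tau=\sigma-\beta$ and $a\lesssim\langle t\rangle^{1/2}XE\lesssim\epsilon\langle t\rangle^\delta$.

We may assume $\delta\le\beta/2$. Then $\langle t\rangle^\delta\le\rho^\beta$, and (30) follows.

## 6. Return to holomorphic coordinates

### Pointwise bounds

For $g\in\{\eta,\psi\}$, define $g^\dagger$ by $g^\dagger\circ\mathsf x=H(g\circ\mathsf x)$. By (5),
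$$
W=(\eta^\dagger+i\eta)\circ\mathsf x,\qquad Q=(\psi-i\psi^\dagger)\circ\mathsf x,\qquad \mathsf x^{-1}(x)=x-\eta^\dagger(x).
$$
The function $g-ig^\dagger$ extends holomorphically to the fluid, so $g^\dagger_x=Gg$. Put $f_g=g_x-iGg$. Lemma 1 and (11) give $\|f_g\|_{W^{3,\infty}}\lesssim X$ and $\|f_g\|_2\lesssim E$. In particular,
$$
\|W_\alpha\|_{W^{3,\infty}}\lesssim X,\qquad \|f_g\|_{L^{2/(1-\beta)}}\lesssim X^\beta E^{1-\beta}\lesssim1 .
$$
Integrate (11), noting that all terms vanish at infinity. Hölder's inequality then gives
$$
|g^\dagger-Hg|(x)\lesssim\int|\Delta\eta|\,|f_g(y)|\,dy\lesssim\sup_y\,\langle x-y\rangle^{1/2+\beta}|\Delta\eta(x,y)|. \tag{32}
$$

By (30) and the inequality $\rho(x)\lesssim\rho(y)\langle x-y\rangle$,
$$
|\Delta\eta(x,y)|\lesssim\epsilon\rho(x)^{\sigma-1/2}\langle x-y\rangle^{-1/2-\sigma}.
$$
So (30) and (32) give $|\eta^\dagger|\lesssim\epsilon\rho^{\sigma-1/2}$. In particular $|\mathsf x-\alpha|\lesssim1$, and (4) follows.

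By (12) and (32), $\|Q\|_\infty\lesssim X$. We also have
$$
\log Z_\alpha=(H+i)\arctan(\eta_x\circ\mathsf x), \tag{33}
$$
and the arctangent is $O(X)$ in $W^{4,\infty}$. The Hilbert transform is bounded on homogeneous Hölder spaces of non-integer order, so $\|W_\alpha\|_{C^{15/4}}\lesssim X$. Then (5) gives
$$
\|W\|_{\dot C^{1/2-\beta}\cap\dot C^{19/4}}+\|Q\|_{C^{9/2}}\lesssim X .
$$
Dyadic summation and (29) prove (3).

### Sobolev bounds

**Lemma 7.** *Suppose that (5) holds and $|W_\alpha|\le\frac12$. Then each of the quantities $E$ and $\|(W,Q)\|_{\mathcal{WH}}$ is at most $Cy(1+y)^C$, where $y$ is the other.*

*Proof.* Composition with the bi-Lipschitz map $\mathsf x$ preserves the norms of $L^p$ and of $\dot H^r$, $0\le r\le1$, up to constants.

The higher norms follow from the chain rule and the Sobolev algebra property. To pass from $\eta$ to $W$, use (33) inductively: control of $W_\alpha$ in $H^j$ gives control in $H^{j+1}$, for $j\le8$.

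For the negative norm, duality gives $\|\mathsf x'\,(g\circ\mathsf x)\|_{\dot H^{\sigma-1/2}}\approx\|g\|_{\dot H^{\sigma-1/2}}$. Moreover $L^{1/(1-\sigma)}\subset\dot H^{\sigma-1/2}$, and
$$
\|(\mathsf x'-1)(g\circ\mathsf x)\|_{L^1\cap L^2}\lesssim\|W_\alpha\|_{H^1}\|g\|_2 .
$$
Thus composition preserves $\dot H^{\sigma-1/2}\cap L^2$, with a bound of the required form.

Finally, let $(h,q)=\mathcal Su$ and $w=(S-1)W$. The chain rule gives
$$
\operatorname{Im}\frac w{Z_\alpha}=\frac{\mathsf x'}J\,(h\circ\mathsf x),\qquad \operatorname{Re}(S-\tfrac12)Q=q\circ\mathsf x+(\psi_x\circ\mathsf x)\operatorname{Re}w .
$$
The function $w/Z_\alpha$ is holomorphic, so its norms are controlled by those of its imaginary part. Functions in $1+H^1$ are multipliers of $\dot H^\sigma\cap\dot H^1\subset L^\infty$. This compares $w$ and $h$. The last product lies in $H^1\cap L^{1/(1-\sigma)}$, because $\dot H^\sigma\subset L^{2/(1-2\sigma)}$. This compares $(S-\frac12)Q$ and $q$. ∎

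Lemma 7 and (29) prove (2).

### General data

For data as in the Theorem, Lemma 7 gives
$$
\|u(0)\|_{E^{10}}+\|x\partial_xu(0)\|_{E^1}\lesssim\epsilon .
$$
Truncation and mollification in the variable $\log|\xi|$ approximate $u(0)$, in this norm, by data with Fourier transform in $C_c^\infty(\mathbb R\setminus0)$. The corresponding solutions satisfy (2)–(4) uniformly.

By (1) and the Arzelà–Ascoli theorem, a subsequence converges locally uniformly, together with two spatial derivatives. The expressions to which $\mathbf P$ is applied are bounded in $L^2$, so they converge weakly. The limit therefore solves (1). It satisfies (2)–(4) by lower semicontinuity.

The limit has the prescribed data. Indeed, both its initial value and the prescribed $W(0)$ solve
$$
\operatorname{Im}W=\eta(0,\alpha+H\operatorname{Im}W).
$$
This equation has at most one solution in $L^{2/(1-2\sigma)}$, since $\|\eta_x(0)\|_\infty\ll1$. The value $Q(0)$ is then determined by (5).

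If $W(0)\in L^2$, the approximations can be chosen to converge also in $H^{10}\times H^{19/2}$. By (L), the limit then coincides with the unique local solution, which is therefore global. This completes the proof of the Theorem. ∎
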